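# A short proof of the Kelmer–Yu logarithm law for hitting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelmer and Yu proved a logarithm law for the time a homogeneous flow takes to hit spherical shrinking targets. We deduce their theorem from a single correlation inequality with an $L^2$ term and an $L^1$ term. In rank one we obtain the inequality by iterating a spherical mean, with no analysis of exceptional eigenfunctions or Eisenstein series. For groups with property (T) we prove the required decay directly. The same iteration gives the logarithm law for cusp excursions for every irreducible lattice, without the congruence subgroup property or bounds towards the Ramanujan conjecture.

## 1. Introduction

Let $G$ be a connected semisimple Lie group with finite centre and no compact factors. Let $K$ be a maximal compact subgroup, $\Gamma$ an irreducible lattice, and $\mu$ the invariant probability measure on $X=\Gamma\backslash G$. Fix an unbounded one-parameter subgroup $(h_t)$ of $G$, and put

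$$\pi(g)f(x)=f(xg),\qquad \tau_B(x)=\inf\{m\in\mathbb Z_{\ge1}: xh_m\in B\}.$$

**Theorem 1** (Kelmer–Yu [KY, Theorem 1.1]). *Suppose that $G$ has property (T) or has real rank one. Let $(B_t)_{t>0}$ be a decreasing family of $K$-invariant measurable subsets of $X$ with $0<\mu(B_t)\to0$. Then for almost every $x$,*

$$\lim_{t\to\infty}\frac{\log\tau_{B_t}(x)}{-\log\mu(B_t)}=1 .$$

### Previous work

Logarithm laws for cusp excursions of diagonalizable flows are due to Sullivan [Su] and Kleinbock–Margulis [KM]. For unipotent flows, Athreya and Margulis [AM] obtained the law up to a constant factor, and the sharp constant was found in special cases in [AM, KMo, Yu]. Kelmer [Ke], building on [GK], treated arbitrary spherical targets in real hyperbolic manifolds by a second moment method.

Kelmer and Yu extended that method to prove Theorem 1, and theirs is the simplest earlier proof I know. In rank one it splits off the exceptional Laplace eigenfunctions. These may be unbounded residues of Eisenstein series, and the proof needs their sharp $L^p$ integrability. For property (T) it quotes Kostant's classification of the spherical unitary dual [Ko] and Oh's bounds from strongly orthogonal systems [Oh]. It then makes separate variance estimates for different classes of groups.

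### What is new

We keep the second moment method and base it on one inequality.

**Theorem 2.** *Let $G$ be as in Theorem 1. For every $\varepsilon\in(0,1)$ there is $\eta\in(0,1)$ such that, for all real $K$-invariant $f\in L^2(X)$ and all $t\ge1$,*

$$\bigl|\langle\pi(h_t)f,f\rangle-\mu(f)^2\bigr|\ll t^{\varepsilon-1}\|f\|_2^2+t^{-\eta}\|f\|_1^2 .$$

Implied constants may depend on $G,\Gamma,(h_t)$ and the small parameters $\varepsilon,\delta$. They never depend on the function, the target or the time.

The exponent $\eta$ may be tiny. This does no harm, because for $f=1_B$ the second term already carries the factor $\mu(B)^2$. The simplifications are as follows.

* **Rank one lattices (§4).** This is the main new step. A spherical mean contracts $L^2$ in the cusps, and after one smoothing it is controlled by the $L^1$ norm elsewhere. Iterating this, in the manner of Doeblin and Fortet [DF], replaces the whole analysis of exceptional eigenfunctions. All rank one groups, including $\mathrm{SL}_2(\mathbb R)$, are treated at once.
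* **Rank one factors with property (T) (§5.1).** Kostant's classification is replaced by Cauchy–Schwarz applied to two Taylor coefficients.
* **Higher rank factors (§5.2).** Strongly orthogonal systems are replaced by a single subgroup, constructed in the same way for all root systems.

The bounds reached in §5 are known. They are proved here so that no decay theorem for $G$ has to be quoted. We use no lemma from [KY] or [Ke], and the classical facts we need are stated where they are used. The proof of Theorem 1 occupies §§2–5. Section 6 is a supplement on cusp excursions.

## 2. Theorem 2 implies Theorem 1

Let $B$ be $K$-invariant with $\mu(B)>0$. The sum $\sum_{j=1}^m1_B(xh_j)$ has mean $m\mu(B)$. By Theorem 2 its variance is $\ll m^{1+\varepsilon}\mu(B)+m^{2-\eta}\mu(B)^2$. The union bound and Chebyshev's inequality give

$$\mu(\tau_B\le m)\le m\mu(B),\qquad \mu(\tau_B>m)\ll\frac{m^{\varepsilon-1}}{\mu(B)}+m^{-\eta}.\tag{1}$$

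Fix $\delta\in(0,1)$ and define $\varepsilon$ by $(1+\delta)(1-\varepsilon)=1+\delta/2$. Let $I_k$ be the interval, possibly empty, of those $t$ with $2^{-k-1}<\mu(B_t)\le2^{-k}$. The events in (1) are monotone in $B$, so their unions over $t\in I_k$ are increasing countable unions. Hence

$$\mu\Bigl(\exists\,t\in I_k:\ \tau_{B_t}\le2^{(1-\delta)k}\ \text{ or }\ \tau_{B_t}>\lceil2^{(1+\delta)k}\rceil\Bigr)\ll2^{-\delta k/2}+2^{-\eta k}.$$

This is summable in $k$. By Borel–Cantelli, for almost every $x$ all limit points of the ratio in Theorem 1 lie in $[1-\delta,1+\delta]$. Let $\delta\to0$ along a sequence. ∎

## 3. Preliminaries

### 3.1. One simple factor

The centre of $G$ lies in $K$, so we may divide by it. Then $G=L\times G'$, where $L$ is simple with trivial centre and the projection $\exp(tY)$ of $h_t$ to $L$ is unbounded. By Moore's ergodicity theorem, a function in $L^2(X)$ fixed by an unbounded subgroup of $L$ is constant.

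Let $K_L=K\cap L$, with Cartan involution $\theta$ and Cartan subspace $\mathfrak a\subset\mathfrak l$. Let $\beta$ be the highest restricted root and $H\in\mathfrak a$ its coroot, so that $\beta(H)=2$. Put $a_r=\exp(rH)$. The Cartan decomposition gives

$$h_t\in Ka_rzK,\qquad z\in\exp(\ker\beta)\times G',\qquad e^{2r}=\|e^{t\operatorname{ad}Y}\|\ge1.\tag{2}$$

As observed in [KY],

$$e^r\gg t\qquad(t\ge1).\tag{3}$$

Indeed, if $\operatorname{ad}Y$ has an eigenvalue off the imaginary axis, then it has one with positive real part, since its trace is zero. The norm in (2) then grows exponentially. Otherwise the semisimple part of $Y$ generates a bounded group, so the nilpotent part $Y_n$ is nonzero. By Jacobson–Morozov, $Y_n$ lies in an $\mathfrak{sl}_2$-triple, so $(\operatorname{ad}Y_n)^2\ne0$. Thus $e^{t\operatorname{ad}Y_n}$ is a polynomial of degree at least two, and (3) follows.

### 3.2. Spherical means

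Suppose that $L$ has rank one. Let $o$ be the base point of $L/K_L$, and scale the metric so that $r\mapsto a_ro$ has unit speed. Put

$$p=\dim\mathfrak l_{\beta/2},\qquad q=\dim\mathfrak l_\beta,\qquad \rho=p/2+q\ge1.$$

Let $b$ be the Busemann function given in Iwasawa coordinates by $b(na_ro)=r$. We use two standard facts [He, GV].

**(a)** The mean of $e^{sb}$ over a sphere of radius $r$ equals $\phi_s(r)$ times its value at the centre. Here $\phi_s$ is the spherical function. It is an eigenfunction, with eigenvalue $-s(2\rho-s)$, of the radial Laplacian
$$\partial_r^2+(p\coth r+2q\coth2r)\,\partial_r .$$
Moreover $\phi_\rho(r)\ll(1+r)e^{-\rho r}$.

**(b)** (Spectral theorem.) On $L^2(X)^{K_L}$, the self-adjoint operators $A_rf(x)=\int_{K_L}f(xka_r)\,dk$ satisfy $A_r=\int\phi_s(r)\,dE(s)$. The projection-valued measure $E$ is carried by those $s\in[0,\rho]\cup(\rho+i\mathbb R_{>0})$ for which $\phi_s$ is positive definite.

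We have $|b|\le r$ on the sphere of radius $r$ about $o$. This and Jensen's inequality give, respectively,

$$\phi_s(r)\ge e^{-sr}\quad(0\le s\le\rho),\qquad |\phi_s(r)|\le\phi_\rho(r)^{\operatorname{Re}s/\rho}\quad(0\le\operatorname{Re}s\le\rho).\tag{4}$$

For real $K$-invariant $f$, put $f_0=f-\mu(f)$ and $\nu_f=\langle E(\cdot)f,f\rangle$. By Moore's theorem, $E(\{0\})$ is the projection onto the constants. In (2) we now have $z\in G'$, so $\pi(z)$ commutes with $E$. Therefore (a), (3) and (4) give

$$\bigl|\langle\pi(h_t)f,f\rangle-\mu(f)^2\bigr|=|\langle A_r\pi(z)f_0,f_0\rangle|\le\int_{s\ne0}|\phi_s(r)|\,d\nu_f\ll\int_{s\ne0}t^{-(1-\varepsilon)\operatorname{Re}s}\,d\nu_f.\tag{5}$$

## 4. Lattices in rank one

Suppose that $G=L$ has rank one. Outside a compact set, $\Gamma\backslash G/K$ is a finite disjoint union of cusps. Each cusp is the quotient of a horoball by a group that preserves its horospheres and acts cocompactly on them [GR]. On each cusp let $y=e^{\rho b}$, where $b$ is the Busemann function of that cusp, and let $y=1$ elsewhere. By (a):

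> **(C)** There is a positive $K$-invariant function $y$ on $X$ such that, for each $R$, we have $A_Ry=\phi_\rho(R)\,y$ outside a compact set.

This is all we need to know about the cusps. It holds trivially if $X$ is compact.

Let $S$ be the operator that averages a $K$-invariant function over unit balls of $G/K$. On $K$-invariant functions, $S$ and $A_R$ commute, since $(G,K)$ is a Gelfand pair. Both have norm at most one on $L^1$ and on $L^2$.

**Lemma 3.** *Suppose that $L$ has rank one and (C) holds. Then for all $K$-invariant $f\in L^2(X)$ and all $T\ge1$,*

$$\int T^{-\operatorname{Re}s}\,d\nu_{Sf}(s)\ll T^{\varepsilon-1}\|f\|_2^2+\|f\|_1^2 .$$

*Proof.* Since $\rho\ge1$, we can fix $R>0$ with $\lambda:=\phi_\rho(R)\le e^{-(1-\varepsilon)R}$. Write $A=A_R$. Choose a $K$-invariant compact set $\Omega_0$ outside which $Ay=\lambda y$, and put $\Omega=\Omega_0\cup\Omega_0a_RK$.

*The cusps.* We have $A(1_{\Omega^c}y)\le\lambda y$ everywhere, because the left side vanishes on $\Omega_0$. For $K$-invariant $F$, Cauchy–Schwarz gives $|AF|^2\le Ay\cdot A(|F|^2/y)$. By the symmetry of $A$,

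$$\int_{\Omega^c}|AF|^2\le\lambda\int1_{\Omega^c}\,y\,A\Bigl(\frac{|F|^2}y\Bigr)=\lambda\int A(1_{\Omega^c}y)\,\frac{|F|^2}y\le\lambda^2\|F\|_2^2.\tag{6}$$

*The compact part.* The kernel of $S$ at $(\Gamma g,\Gamma g')$ is a constant times $\#\{\gamma\in\Gamma:d(gK,\gamma g'K)\le1\}$. This number is at most $\#\{\gamma\in\Gamma:d(gK,\gamma gK)\le2\}$, which is bounded for $\Gamma g\in\Omega$. So $1_\Omega S$ has a bounded kernel, and

$$\|1_\Omega SF\|_2\le C\|F\|_1.\tag{7}$$

*Iteration.* By (6) and (7),

$$\|A^{n+1}Sf\|_2\le\|1_{\Omega^c}A(A^nSf)\|_2+\|1_\Omega S(A^{n+1}f)\|_2\le\lambda\|A^nSf\|_2+C\|f\|_1 .$$

Hence, for all $n\ge0$,

$$\|A^nSf\|_2\le\lambda^n\|f\|_2+\frac C{1-\lambda}\|f\|_1 .$$

Take $n=\lfloor(\log T)/(2R)\rfloor$, so that $\lambda^{2n}\ll T^{\varepsilon-1}$. For real $s$, (4) gives $T^{-s}\le\phi_s(R)^{2n}$. So the real $s$ contribute at most $\|A^nSf\|_2^2$ to the integral. The remaining $s$ have real part $\rho\ge1$ and contribute at most $T^{-1}\|f\|_2^2$. ∎

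**Proof of Theorem 2 when $G$ has rank one.** Since $G=L$, we have $S=\int\hat S(s)\,dE(s)$, where $\hat S(s)$ is the mean of $\phi_s$ over the unit ball. For $s\in[0,\rho]$ we have $e^{-s}\le\hat S(s)\le1$. In particular $\nu_f\le e^{2\rho}\nu_{Sf}$ on $[0,\rho]$.

The estimates above also give a spectral gap. The self-adjoint operator $AS=1_{\Omega^c}AS+1_\Omega SA$ is the sum of an operator of norm at most $\lambda<1$ and a Hilbert–Schmidt operator. So its spectrum does not accumulate at $1$. Its multiplier $\phi_s(R)\hat S(s)$ is less than $1$ on $(0,\rho]$ by (4), and tends to $1$ as $s\to0$. Hence $E((0,s_0))=0$ for some $s_0\in(0,1)$.

Let $\varepsilon<1/3$. By Lemma 3 with $T=t^{1-2\varepsilon}$, the last integral in (5) is at most

$$t^{\varepsilon-1}\|f\|_2^2+e^{2\rho}\,t^{-\varepsilon s_0}\int_{[s_0,\rho]}t^{-(1-2\varepsilon)s}\,d\nu_{Sf}\ \ll\ t^{3\varepsilon-1}\|f\|_2^2+t^{-\varepsilon s_0}\|f\|_1^2 .$$

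Replacing $\varepsilon$ by $\varepsilon/3$ finishes the proof. ∎

## 5. Groups with property (T)

If $G$ has property (T), so does $L$. In this case we prove Theorem 2 without the $L^1$ term.

### 5.1. The factor $L$ has rank one

The groups $\mathrm{SO}(n,1)$ and $\mathrm{SU}(n,1)$ do not have property (T) [BHV]. So $L$ is locally $\mathrm{Sp}(n,1)$ with $n\ge2$, or $F_4^{-20}$. In both cases $p>0$ and $q\ge3$.

The following bound is Kostant's [Ko]. Our proof is a radial Bochner argument, in the spirit of [Co].

**Lemma 4.** *If $p>0$, and $\phi_s$ is positive definite and nonconstant, then $s(2\rho-s)\ge(q-1)(p+q+1)$.*

*Proof.* The root spaces $\mathfrak l_{\pm\beta}$ generate a subgroup whose orbit through $o$ is a totally geodesic rank one subspace $M$, with multiplicities $(0,q)$ in place of $(p,q)$. For $\mathrm{Sp}(n,1)$ it is a quaternionic line.

Put $c_0=(p+q+1)/2$, $c_1=(q+1)/2$ and $\xi=\sinh^2r$. By (a), the radial Laplacians of $L/K_L$ and of $M$ are $4\mathcal D_{c_0}$ and $4\mathcal D_{c_1}$, where

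$$\mathcal D_c=\xi(1+\xi)\,\partial_\xi^2+\bigl(c+(c+c_1)\xi\bigr)\partial_\xi .$$

Expand $\phi=\phi_s=1-u\xi+\frac12w\xi^2+O(\xi^3)$. Then

$$\mathcal D_c\phi=-cu+\bigl((c+1)w-(c+c_1)u\bigr)\xi+O(\xi^2),$$

and so

$$\mathcal D_c^2\phi(0)-\bigl(\mathcal D_c\phi(0)\bigr)^2=c\,V(c),\qquad V(c):=(c+1)w-(c+c_1)u-cu^2 .$$

Since $\phi$ is an eigenfunction of $\mathcal D_{c_0}$, we have $V(c_0)=0$ and $4c_0u=s(2\rho-s)>0$.

By positive definiteness, $\phi(go)=\langle gv,v\rangle$ for a smooth $K_L$-fixed unit vector $v$ in a unitary representation. Let $\mathcal C=\sum Y_i^2$, where the $Y_i=-\theta Y_i\in\mathfrak l$ form an orthonormal basis of $T_oM$. Then $(4\mathcal D_{c_1})^j\phi(0)=\langle\mathcal C^jv,v\rangle$. Cauchy–Schwarz gives $\langle\mathcal Cv,v\rangle^2\le\|\mathcal Cv\|^2=\langle\mathcal C^2v,v\rangle$, that is, $V(c_1)\ge0$.

The function $V$ is affine, and $-1<c_1<c_0$. Hence

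$$0\le V(-1)=u\,(u-c_1+1).$$

Thus $u\ge(q-1)/2$, which is the claim. ∎

As $q\ge3$, every $s\ne0$ in the support of $E$ satisfies $s(2\rho-s)\ge2(p+q+1)>2\rho$. This excludes $s\in(0,1]$, so $\operatorname{Re}s\ge1$. Theorem 2 now follows from (5).

### 5.2. The factor $L$ has higher rank

A unitary representation is *tempered* if it is weakly contained in the regular representation. This property passes to direct integrals, and holds for representations induced from abelian subgroups. Let $\Xi$ be the Harish-Chandra function of $\mathrm{SL}_2(\mathbb R)$, so that $\Xi(\operatorname{diag}(e^r,e^{-r}))\ll(1+r)e^{-r}$ for $r\ge0$. We use two classical facts about unitary representations of $\mathrm{SL}_2(\mathbb R)$.

**(i)** [CHH] In a tempered representation, $|\langle gv,w\rangle|\le\Xi(g)$ for all unit $\mathrm{SO}(2)$-eigenvectors $v,w$. Conversely, a representation is tempered if $|\langle gv,v\rangle|\le\Xi(g)$ for a set of unit vectors $v$ with dense span.

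**(ii)** [Ba] A representation in which $-I$ acts as $-1$ is tempered.

Let $\mathrm{Heis}$ be the three-dimensional Heisenberg group, with the standard action of $\mathrm{SL}_2(\mathbb R)$. The ideas in the next lemma go back to Howe; see [Ho, HT, Oh].

**Lemma 5.** *A unitary representation of $\mathrm{SL}_2(\mathbb R)\ltimes\mathrm{Heis}$ with no nonzero $\mathrm{Heis}$-fixed vector is tempered on $\mathrm{SL}_2(\mathbb R)$.*

*Proof.* The vectors fixed by the centre of $\mathrm{Heis}$ form a representation of $\mathrm{SL}_2(\mathbb R)\ltimes\mathbb R^2$. Its $\mathbb R^2$-spectral measure is carried by the single orbit $\mathbb R^2\setminus\{0\}$. By Mackey's imprimitivity theorem, its restriction to $\mathrm{SL}_2(\mathbb R)$ is induced from the stabilizer of a point. This stabilizer is abelian, so the restriction is tempered.

Decomposing the orthogonal complement, we may assume that the centre acts by a nontrivial character. By the Stone–von Neumann theorem, $\mathrm{SL}_2(\mathbb R)$ then acts by $\omega\otimes\sigma$. Here $\omega$ is the oscillator representation of its double cover [Fo], and $\sigma$ is another unitary representation of that cover. The rotation weights of $\omega$ lie in $\frac12+\mathbb Z$. Those of $\omega\otimes\sigma$ are integers, so those of $\sigma$ also lie in $\frac12+\mathbb Z$.

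Let $v$ be a unit weight vector of $\omega$ or of $\sigma$. Then $v\otimes v$ has odd weight in the tensor square, which is a representation of $\mathrm{SL}_2(\mathbb R)$. So it lies in the subrepresentation where $-I$ acts as $-1$, and (i) and (ii) give $|\langle gv,v\rangle|^2\le\Xi(g)$. Consequently

$$|\langle g(v\otimes w),v\otimes w\rangle|\le\Xi(g)$$

for all unit weight vectors $v$ of $\omega$ and $w$ of $\sigma$. These tensors have dense span, so (i) applies. ∎

We now map this group into $L$. Choose $e_+\in\mathfrak l_\beta$ so that $H$, $e_+$ and $e_-=-\theta e_+$ form an $\mathfrak{sl}_2$-triple. The highest root is a longest root. So every root $\alpha$ has $|\alpha(H)|\le2$, with equality only for $\alpha=\pm\beta$.

The root system is irreducible of rank at least two, so some root is neither orthogonal nor proportional to $\beta$. Up to sign, it has the form $\alpha=\beta/2+\alpha'$ with $0\ne\alpha'\perp\beta$. Choose a root of this form with $|\alpha'|$ maximal, take $0\ne P\in\mathfrak l_\alpha$, and put

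$$Q=[e_-,P],\qquad Z=[P,Q].$$

We have $[H,P]=P$, and $[e_+,P]=0$ because $3$ is not an eigenvalue of $\operatorname{ad}H$. So $P$ and $Q$ span the standard module of $\mathfrak{sl}_2$, and $Z$ commutes with $\mathfrak{sl}_2$. The vector $[P,Z]$ has weight $3\alpha-\beta=\beta/2+3\alpha'$, so it vanishes by maximality. Applying $\operatorname{ad}e_-$ gives $[Q,Z]=0$.

Since $L$ is linear, these relations integrate to a homomorphism $\mathrm{SL}_2(\mathbb R)\ltimes\mathrm{Heis}\to L$. (It is allowed that $Z=0$.) It sends $\mathrm{SO}(2)$ into $K$ and $\operatorname{diag}(e^r,e^{-r})$ to $a_r$. The image of $\mathrm{Heis}$ is unbounded. By Moore's theorem and Lemma 5, the representation of $\mathrm{SL}_2(\mathbb R)$ on the functions of mean zero in $L^2(X)$ is tempered.

The element $z$ in (2) commutes with the image of $\mathrm{SL}_2(\mathbb R)$. So $f_0=f-\mu(f)$ and $\pi(z)f_0$ are both $\mathrm{SO}(2)$-fixed. By (i) and (3),

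$$\bigl|\langle\pi(h_t)f,f\rangle-\mu(f)^2\bigr|=|\langle\pi(a_r)\pi(z)f_0,f_0\rangle|\ll(1+r)e^{-r}\|f\|_2^2\ll t^{\varepsilon-1}\|f\|_2^2.\tag{8}$$

This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 6. Supplement: cusp excursions for all irreducible lattices

Kelmer and Yu also prove the logarithm law for cusp excursions for general $G$ [KY, Corollary 1.2], answering a question of Athreya and Margulis. For products without property (T), they use the congruence subgroup property, bounds towards the Selberg–Ramanujan conjecture, and [KMo]. Lemma 3 makes all three unnecessary for the distance functions in that question.

**Theorem 6.** *Let $G,\Gamma,(h_t)$ be as in the first paragraph of §1, with no assumption on rank or property (T). Let $D:X\to[0,\infty)$ be measurable. Suppose that $|D(xg)-D(x)|$ is bounded on $X\times U$ for each compact $U\subset G$, and that*

$$\lim_{u\to\infty}\frac{-\log\mu(D>u)}u=\varkappa\in(0,\infty).$$

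*Then $\displaystyle\limsup_{t\to\infty}\frac{D(xh_t)}{\log t}=\frac1\varkappa$ for almost every $x$.*

The first hypothesis holds for $D=d(\cdot,x_0)$ whenever $d$ comes from a left-invariant pseudometric on $G$ that is bounded on compact sets. This includes the Riemannian and norm-like distances of [KM, AM].

*Proof.* We first check that (C) holds whenever $L$ has rank one. By §4 we may assume that $G\ne L$ and that $X$ is not compact. By the arithmeticity theorem [Ma], $\Gamma$ is arithmetic for a $\mathbb Q$-simple form of $G$. The $\mathbb Q$-rank is at most the real rank of each simple factor, so it equals one.

By reduction theory [Bo], outside a compact set $X$ is a finite disjoint union of cusps with compact cross-sections, of the form

$$(\Gamma\cap\mathsf P)\backslash\{gk:\ g\in\mathsf P,\ k\in K,\ \chi(g)>c\}.$$

Here $\mathsf P$ is a proper rational parabolic subgroup and $\chi$ is the modulus of its action on its unipotent radical. The group $\mathsf P\cap L$ is a proper parabolic subgroup of $L$. So along each $L$-orbit, $y(gk)=\chi(g)^{1/2}$ is a multiple of $e^{\rho b}$ for a Busemann function $b$. Thus (C) follows from (a).

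Averaging $D$ over $K$ changes it by a bounded amount, so we may assume that $D$ is $K$-invariant. The upper limit in the theorem can be computed along integers. It is invariant under the flow, so it is almost everywhere a constant $\ell$. Borel–Cantelli gives $\ell\le1/\varkappa$.

For the reverse inequality, let $B=\{D>n\}$ and $f=S1_B$. Then $0\le f\le1$ and $\mu(f)=\mu(B)$. Also $f$ vanishes outside $\{D>n-C_0\}$, for a constant $C_0$. For $j\ge1$,

$$\langle\pi(h_j)f,f\rangle\ll j^{2\varepsilon-1}\mu(B)+\mu(B)^2 .$$

If $L$ has higher rank, this follows from (8), whose proof used nothing about $G'$. If $L$ has rank one, it follows from (5) and Lemma 3 with $T=j^{1-\varepsilon}$.

Fix $\delta>0$, and put $m_n=\lceil\mu(B)^{-1-\delta}\rceil$ and $F_n=\sum_{j=1}^{m_n}\pi(h_j)f$. For $\varepsilon$ small in terms of $\delta$, the last estimate gives $\mu(F_n^2)\ll\mu(F_n)^2$. By Cauchy–Schwarz, $\mu(F_n>0)\gg1$, uniformly in $n$.

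So for a set of $x$ of positive measure, there are infinitely many $n$ for which some $j\le m_n$ satisfies $D(xh_j)>n-C_0$. These $j$ tend to infinity, and $\log m_n\sim(1+\delta)\varkappa n$. Hence $\ell\ge1/((1+\delta)\varkappa)$. Let $\delta\to0$. ∎
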